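\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{definition*}{Definition}
\newtheorem*{question}{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{propD}{Proposition D}
\newtheorem*{thmE}{Theorem E}
\newtheorem*{corF}{Corollary F}
\newtheorem*{thmG}{Theorem G}

\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\bh}{{\mathbf h}}

\title{\textbf{Acylindrical actions on complexes with bounded fillings}}
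\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a weakly acylindrical action on a finite-dimensional hyperbolic simplicial complex is acylindrical, provided that cycles of bounded size bound chains of bounded size. No curvature condition is involved. The theorem applies to hyperbolic CAT(0) polyhedral complexes with finitely many shapes in every dimension, where it was known for cube complexes and for two-dimensional CAT($-1$) complexes, and also to systolic complexes, Helly complexes and contractible $2$-complexes with a linear isoperimetric inequality. None of the hypotheses can be removed. Without assuming hyperbolicity, we characterise the WPD condition for Morse elements in terms of stabilisers of vertices. Both results come from a theorem on the existence of locally finite orbits, whose proof combines the theorems of Sperner and Ramsey.
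\end{abstract}

\medskip

Acylindricity started as a condition on the stabilisers of long segments in a tree \cite{Sela}. Its extension to arbitrary metric spaces, due to Bowditch \cite{Bowditch}, involves instead the \textit{coarse stabilisers}
$$\Stab_r(x,y):=\{h\in G ~|~ d(x,hx)\leq r \mbox{ and } d(y,hy)\leq r\}.$$
An isometric action of $G$ is \textit{acylindrical} if, for each $r\geq 0$, there are $L(r)$ and $N(r)$ such that $|\Stab_r(x,y)|\leq N(r)$ whenever $d(x,y)\geq L(r)$. Such actions on hyperbolic spaces have a rich theory \cite{DGO, Osin}, but they are hard to recognise when the space is not locally compact: coarse stabilisers are not subgroups, and they cannot be read off a complex of groups. Following Martin \cite{Martin}, we call an action \textit{weakly acylindrical} if the above condition holds for $r=0$, that is, for actual stabilisers of pairs of points.

Martin proved that the two notions agree for actions on hyperbolic CAT(0) square complexes \cite[Theorem A]{Martin}. Independently, Genevois proved this for hyperbolic CAT(0) cube complexes (\cite{GenevoisConing}, see also \cite[Theorem 6.3]{GenevoisSurvey}). Martin--Przytycki then treated two-dimensional piecewise hyperbolic CAT($-1$) simplicial complexes with finitely many shapes \cite[Theorem E]{MartinPrzytycki}, in their work on Artin groups. These arguments depend on hyperplanes or on two-dimensional geometry, and they leave open the following problem from \cite{Martin}.

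\begin{question}
On which hyperbolic spaces is every weakly acylindrical action acylindrical?
\end{question}

We show that finite dimension and an isoperimetric inequality, of arbitrary growth, are enough. Chains are taken with coefficients in $\bbF_2$, and $|c|$ denotes the number of simplices in a chain $c$.

\begin{definition*}[bounded fillings]
Let $\Phi:\bbN\to\bbN$ be any function. A connected simplicial complex has \textit{$\Phi$-bounded fillings} if, for all $k\geq 1$ and $m\geq 0$, every $k$-cycle $z$ with $|z|\leq m$ is the boundary of a chain $b$ with $|b|\leq \Phi(m)$. It has \textit{bounded fillings} if this holds for some $\Phi$.
\end{definition*}

Unless otherwise stated, actions are simplicial, and distances and hyperbolicity refer to the $1$-skeleton. We write $G_a$ for the stabiliser of a vertex $a$. Neither local finiteness nor cocompactness is assumed. Our main result is the following:

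\begin{thmA}
Let $X$ be a finite-dimensional hyperbolic simplicial complex with bounded fillings. Then every weakly acylindrical action on $X$ is acylindrical.

More precisely, suppose that $X$ is $\delta$-hyperbolic, of dimension at most $n$, with $\Phi$-bounded fillings. There is a constant $C=C(\delta,n,\Phi)$ such that the following holds for every group $G$ acting on $X$ and every integer $r\geq 0$. If $x,y$ are vertices with $d(x,y)\geq 10r+C$, then there are vertices $a,b$ with $d(a,b)\geq d(x,y)-8r-C$ such that $\Stab_r(x,y)$ is covered by at most $C(r+1)$ left cosets of $G_a\cap G_b$.
\end{thmA}

Thus, if vertices at distance at least $L$ have at most $N$ elements in their common stabiliser, then one can take
$$L(r)=L+10r+C, \qquad N(r)=C(r+1)N.$$
The second bound is optimal up to the value of $C$, as one sees by letting the product of $\bbZ$ and a finite group act on a line. Likewise, if distant vertices have finite common stabilisers, with no uniform bound, then so do their coarse versions. The hypothesis on fillings holds in the usual settings of non-positive curvature:

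\begin{corB}
Let $X$ be a hyperbolic complex of one of the following types:
\begin{enumerate}[(i)]
\item a CAT(0) piecewise Euclidean or piecewise hyperbolic polyhedral complex with finitely many shapes, of any dimension;
\item a finite-dimensional simplicial complex whose standard metric is bi-Lipschitz to a metric with a conical geodesic bicombing, such as a Busemann or an injective metric;
\item a finite-dimensional systolic, or weakly systolic, complex;
\item the flag complex of a Helly graph with cliques of bounded size;
\item a contractible simplicial $2$-complex with a linear isoperimetric inequality.
\end{enumerate}
Then every weakly acylindrical action on $X$ (by cellular isometries in case (i)) is acylindrical.
\end{corB}

Hyperbolicity is automatic in case (v), and also for CAT($-1$) and $7$-systolic complexes. Case (i) alone contains the three equivalences recalled above. We also obtain a general form of the alternative proved for generalised Higman groups in \cite[Corollary C]{Martin}:

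\begin{corC}
Let $G$ act weakly acylindrically on a finite-dimensional hyperbolic complex with bounded fillings. Then every subgroup of $G$ virtually fixes a vertex, is virtually cyclic, or is acylindrically hyperbolic.
\end{corC}

One might hope to replace bounded fillings by contractibility, at least for cocompact actions or in the presence of a linear isoperimetric inequality for loops. This is impossible, and the other hypotheses cannot be dropped either.

\begin{propD}
There are weakly acylindrical actions that are not acylindrical on complexes of each of the following kinds, where $k\geq 1$ is arbitrary:
\begin{enumerate}[(1)]
\item finite-dimensional, with bounded fillings;
\item hyperbolic, with bounded fillings;
\item hyperbolic, of dimension $k+1$, with bounded fillings in degrees at most $k$;
\item hyperbolic, finite-dimensional and contractible, with a linear isoperimetric inequality for loops and bounded fillings in degrees at most $k$;
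\item hyperbolic, $3$-dimensional and contractible, the action being cocompact.
\end{enumerate}
\end{propD}

We now leave the hyperbolic setting. An element $g$ satisfies the \textit{WPD condition} of Bestvina--Fujiwara \cite{BF} if, for every $r\geq 0$ and every point $x$, the set $\Stab_r(x,g^mx)$ is finite for some $m\geq 1$. For strongly contracting isometries of CAT(0) square complexes, Martin deduced this condition from a bound on the stabilisers of the pairs $(x,g^mx)$ \cite[Theorem E]{Martin}, and asked for which other spaces this can be done. Criteria of a similar nature for cube complexes are due to Chatterji--Martin \cite{ChatterjiMartin} and Genevois \cite{GenevoisCriteria}. Our second result only requires $g$ to be Morse.

\begin{thmE}
Let $G$ act on a finite-dimensional complex with bounded fillings, and let $g\in G$ act as a Morse isometry. Then $g$ satisfies the WPD condition if and only if, for every vertex $a$, there is $m\geq 1$ such that $G_a\cap G_{ga}\cap\cdots\cap G_{g^ma}$ is finite.
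\end{thmE}

\begin{corF}
Let $G$ act by cellular isometries on a CAT(0) complex as in Corollary B(i), not necessarily hyperbolic, and let $g\in G$ be strongly contracting. Suppose that for every point $x$, the group $G_x\cap G_{g^mx}$ is finite for some $m\geq 1$. Then $g$ satisfies the WPD condition, and $G$ is virtually cyclic or acylindrically hyperbolic.
\end{corF}

Theorems A and E are consequences of a statement about orbits. A set of vertices is \textit{locally finite} if its bounded subsets are finite. It is \textit{coarsely proper} if there is $D\geq 0$ such that each of its bounded subsets is covered by finitely many balls of radius $D$. For instance, a set lying in a bounded neighbourhood of a geodesic line is coarsely proper.

\begin{thmG}
Let $H$ be a group acting on a finite-dimensional complex with bounded fillings. If some orbit of vertices is coarsely proper, then some orbit of vertices is locally finite. In particular, a group with bounded orbits has a finite orbit.
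\end{thmG}

Here is the idea. In a tree, the three geodesics joining three vertices have a common vertex. Sperner's lemma gives a substitute in dimension $n$: the fillings of the $n+2$ faces of a configuration of $n+2$ points have a common vertex. Fillings have bounded size, so Ramsey's theorem shows that in a long sequence of nearby points, a filling built on early terms meets a filling built on later terms. Applied to partial products of group elements, this produces equations of the form $su=v$, where $s$ is a group element and $u,v$ are vertices that do not depend on $s$. This is how actual stabilisers appear.

Section \ref{sec:preliminaries} collects elementary facts on fillings and geodesics. The two combinatorial ingredients are established in Section \ref{sec:centres}, and Theorem G in Section \ref{sec:orbits}. We deduce Theorems A and E in Section \ref{sec:proofs}. Section \ref{sec:classes} verifies the filling condition for the complexes of Corollary B, and Section \ref{sec:examples} contains the examples of Proposition D.

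\section{Preliminaries on fillings and geodesics}\label{sec:preliminaries}

\subsection{Fillings}

The \textit{support} of a chain is the subcomplex formed by its simplices and their faces.

\begin{lem}\label{lem:criterion}
Let $X$ be a connected simplicial complex. Suppose that for every $m$ there is $m'$ such that, for every connected subcomplex $Y$ with at most $m$ vertices, each cycle of positive degree in $Y$ bounds a chain of $X$ with at most $m'$ simplices. Then $X$ has bounded fillings.

This applies if the inclusion of every such $Y$ factors, by simplicial maps, through a contractible complex whose number of vertices is bounded in terms of $m$.
\end{lem}

\begin{proof}
A non-zero $k$-cycle, $k\geq 1$, has at least $k+2$ simplices. Hence a cycle with at most $m$ simplices is a sum of at most $m$ cycles, each having a connected support with at most $m^2$ vertices. We fill them separately. For the last assertion, fill a cycle in the contractible complex and push the filling to $X$.
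\end{proof}

\begin{rmk}
The more familiar integral condition implies ours. Suppose that $X$ is connected, and that integral cycles of positive degree and bounded $\ell^1$-norm bound integral chains of bounded $\ell^1$-norm. There are finitely many complexes with $m$ vertices, so a connected subcomplex $Y$ with $m$ vertices lies in a connected subcomplex $Y'$, of size bounded in terms of $m$, such that $\widetilde H_*(Y;\bbZ)\to\widetilde H_*(Y';\bbZ)$ is zero. Repeat this to get $Y''\supset Y'$. By naturality of the universal coefficient sequence, $\widetilde H_*(Y;\bbF_2)\to\widetilde H_*(Y'';\bbF_2)$ is zero, and Lemma \ref{lem:criterion} applies.
\end{rmk}

\subsection{Stable geodesics}

\begin{definition}[stable geodesic]
An edge path is \textit{$3$-efficient} if each of its edge subpaths has length at most three times the distance between its endpoints. Let $D\geq 0$ be an integer. A geodesic $\gamma$ between two vertices is \textit{$D$-stable} if every $3$-efficient path with the same endpoints lies in the $D$-neighbourhood of $\gamma$.
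\end{definition}

In a $\delta$-hyperbolic graph, all geodesics are $D$-stable for some $D=D(\delta)$, by stability of quasi-geodesics \cite[Theorem III.H.1.7]{BH}. The following argument is standard.

\begin{lem}\label{lem:stable}
Let $\gamma$ be a $D$-stable geodesic from $x$ to $y$, let $h\in\Stab_r(x,y)$, and let $p$ be a vertex of $\gamma$ at distance at least $4r$ from $x$ and $y$. Then there is a vertex $p'$ of $\gamma$ with $d(hp,p')\leq D$ and $d(p,p')\leq r+D$. In particular, $d(p,hp)\leq r+2D$.
\end{lem}

\begin{proof}
Let $u$ and $v$ be vertices of $h\gamma$ closest to $x$ and $y$ respectively. Then $d(x,u),d(y,v)\leq r$, so $d(hx,u),d(hy,v)\leq 2r$. Thus $hp$ lies between $u$ and $v$ on $h\gamma$, and $\ell:=d(u,v)\geq 4r$. Consider the path formed by a geodesic $[x,u]$, the segment $[u,v]$ of $h\gamma$, and a geodesic $[v,y]$.

For vertices $a\in[x,u]$ and $b\in[u,v]$, we have $d(a,u)\leq d(a,b)$, hence $d(a,u)+d(u,b)\leq 3d(a,b)$. The same holds at the other end. For $a\in[x,u]$ and $b\in[v,y]$, the subpath from $a$ to $b$ has length at most $\ell+2r\leq 3(\ell-2r)\leq 3d(a,b)$. So the path is $3$-efficient, and $hp$ is within $D$ of a vertex $p'$ of $\gamma$. As $d(hx,hp)=d(x,p)$, we get $d(p,p')=|d(x,p)-d(x,p')|\leq r+D$.
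\end{proof}

An automorphism $g$ is \textit{Morse} if, for some (equivalently, every) vertex $o$, the map $j\mapsto g^jo$ is a quasi-isometric embedding of $\bbZ$, and every quasi-geodesic from $g^io$ to $g^jo$ is at Hausdorff distance from $\{g^lo~|~i\leq l\leq j\}$ bounded in terms of its quasi-geodesic constants, independently of $i\leq j$. Being Morse, the WPD condition and acylindricity are all invariant under equivariant quasi-isometries.

\section{Centres of configurations}\label{sec:centres}

\subsection{A substitute for medians}

Let $H$ act on a complex $X$ of dimension at most $n$, where $n\geq 1$, with $\Phi$-bounded fillings. Fix a vertex $o$ and an integer $\rho\geq 0$. A tuple $\bh=(h_0,\ldots,h_k)$ of elements of $H$ is \textit{small} if $d(h_io,h_jo)\leq\rho$ for all $i,j$. We denote by $\bh^i$ the tuple obtained by deleting $h_i$. The group $H$ acts freely on tuples by left multiplication, and preserves smallness.

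\begin{prop}\label{prop:centre}
There are finitely many $H$-equivariant maps $\varphi_1,\ldots,\varphi_K:H^{n+1}\to X^{(0)}$ such that, for every small tuple $\bh\in H^{n+2}$, there are indices $\alpha_0,\ldots,\alpha_{n+1}$ with
$$\varphi_{\alpha_0}(\bh^0)=\varphi_{\alpha_1}(\bh^1)=\cdots=\varphi_{\alpha_{n+1}}(\bh^{n+1}).$$
\end{prop}

\begin{proof}
\textbf{Step 1.} For $0\leq k\leq n+1$, we associate equivariantly to each small tuple $\bh\in H^{k+1}$ a $k$-chain $f(\bh)$, with $|f(\bh)|\leq K_k$ for some constant $K_k$, so that
$$f(h_0)=h_0o, \qquad \partial f(\bh)=\sum_{i=0}^kf(\bh^i) \quad\mbox{for } k\geq 1.$$
By freeness, it suffices to define $f(\bh)$ when $h_0=1$. For $k=1$, take a geodesic from $o$ to $h_1o$, and $K_1:=\rho$. For $k\geq 2$, the sum $\sum_if(\bh^i)$ is a $(k-1)$-cycle by induction, with at most $(k+1)K_{k-1}$ simplices. We let $f(\bh)$ be a filling of it with at most $K_k:=\Phi((k+1)K_{k-1})$ simplices. Since $X$ has no $(n+1)$-simplex,
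\begin{equation}\label{eq:zero}
\sum_{i=0}^{n+1}f(\bh^i)=0 \quad\mbox{for every small } \bh\in H^{n+2}.
\end{equation}

\textbf{Step 2.} For a small tuple $\bh\in H^{n+1}$, let $F(\bh)$ be the set of vertices in the supports of the chains $f(\bh')$, where $\bh'$ runs over the non-empty subtuples of $\bh$. This set is non-empty, depends equivariantly on $\bh$, and has cardinality bounded by a constant $K$. Using freeness again, enumerate it equivariantly, with repetitions, as $\varphi_1(\bh),\ldots,\varphi_K(\bh)$. If $\bh$ is not small, set $\varphi_\alpha(\bh):=h_0o$ for all $\alpha$.

\medskip
\textbf{Step 3.} Let $\bh\in H^{n+2}$ be small. We must show that the sets $F(\bh^i)$ have a common vertex, and we use the homological proof of Sperner's lemma. If they do not, choose for each vertex $v$ of $X$ an index $\lambda(v)$ with $v\notin F(\bh^{\lambda(v)})$. This defines a simplicial map $\lambda$ from $X$ to the simplex $\Delta$ with vertices $0,\ldots,n+1$.

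Let $I$ be a non-empty proper subset of $\{0,\ldots,n+1\}$, with corresponding subtuple $\bh_I$ and face $\Delta_I$. A vertex in the support of $f(\bh_I)$ belongs to $F(\bh^i)$ for all $i\notin I$, so its image lies in $I$. Hence the chain $\lambda_*f(\bh_I)$ is either $0$ or $\Delta_I$. It equals $\Delta_I$ when $|I|=1$. By induction on $|I|$ it always equals $\Delta_I$, since its boundary is $\partial\Delta_I\neq 0$. Applying $\lambda_*$ to \eqref{eq:zero} now gives $\partial\Delta=0$, a contradiction.
\end{proof}

\subsection{Centres in long sequences}

\begin{lem}\label{lem:ramsey}
For all $k,K\geq 1$ there is an integer $m$ with the following property. Let $\psi_1,\ldots,\psi_K$ be maps from the $k$-element subsets of $\{1,\ldots,m\}$ to some set. Suppose that for every subset $J=\{j_0<\cdots<j_k\}$ there are $\alpha_0,\ldots,\alpha_k$ such that
$$\psi_{\alpha_0}(J\setminus\{j_0\})=\cdots=\psi_{\alpha_k}(J\setminus\{j_k\}).$$
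Then there are $k$-element subsets $I,I'$ with $\max I<\min I'$, and an index $\alpha$, such that $\psi_\alpha(I)=\psi_\alpha(I')$.
\end{lem}

\begin{proof}
Colour $J$ by a choice of $(\alpha_0,\ldots,\alpha_k)$, and let $c(J)$ be the common value. By Ramsey's theorem, if $m$ is large enough in terms of $k$ and $K$, there is a set of $2k+2$ integers all of whose $(k+1)$-element subsets have the same colour. Relabel it $\{1,\ldots,2k+2\}$, preserving the order.

For subsets $J$ of this set, $c(J)=\psi_{\alpha_i}(J\setminus\{j_i\})$ with $\alpha_i$ independent of $J$. So $c(J)$ is unchanged when one element of $J$ is moved without passing any of the others. Moving the elements one by one, starting with the largest, we get $c(\{1,\ldots,k+1\})=c(\{k+2,\ldots,2k+2\})$. Take $I=\{2,\ldots,k+1\}$, $I'=\{k+3,\ldots,2k+2\}$ and $\alpha=\alpha_0$.
\end{proof}

\section{Locally finite orbits}\label{sec:orbits}

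In this section we prove Theorem G. Let $H$ act on a complex $X$ of dimension at most $n$, where $n\geq 1$, with bounded fillings. Let $o$ be a vertex whose orbit is coarsely proper, with constant $D\in\bbN$. Call a subset $B\subset H$ \textit{bounded} if $B\cdot o$ is bounded. A product of bounded subsets is bounded. Set
$$S:=\{h\in H~|~d(o,ho)\leq 2D\}.$$
This set is symmetric and contains $1$. If $ho$ and $to$ lie in the same ball of radius $D$, then $h\in tS$. Therefore:
\begin{equation}\label{eq:cover}
\mbox{every bounded subset of $H$ is covered by finitely many left translates of $S$.}
\end{equation}

\subsection{Covering by cosets of stabilisers}

\begin{prop}\label{prop:cosets}
The set $S$ is covered by finitely many left cosets of vertex stabilisers.
\end{prop}

\begin{proof}
Let $\varphi_1,\ldots,\varphi_K$ be given by Proposition \ref{prop:centre} for $\rho=4D$, so that all tuples of elements of $S$ are small. Let $m$ be given by Lemma \ref{lem:ramsey} for $K$ and $k=n+1$.

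\medskip
\textbf{Step 1.} We bring partial products back to $S$. By \eqref{eq:cover}, there is a finite set $T\subset H$ such that $TS$ contains every product of at most $m$ elements of $S$. If $w$ is such a product, then so is $w^{-1}$. Writing $w^{-1}=ts$, we find $t\in T$ with $wt=s^{-1}\in S$.

Now let $(s_1,\ldots,s_m)$ be any sequence in $S$. Set $w_i:=s_1\cdots s_i$, and choose $t_i\in T$ with $w_it_i\in S$. Lemma \ref{lem:ramsey} applies to the maps $\psi_\alpha(I):=\varphi_\alpha\big((w_it_i)_{i\in I}\big)$. It yields $I$, $I'$ and $\alpha$, with $\max I<\min I'$, such that
\begin{equation}\label{eq:coincidence}
\varphi_\alpha\big((w_it_i)_{i\in I}\big)=\varphi_\alpha\big((w_it_i)_{i\in I'}\big).
\end{equation}

\textbf{Step 2.} We isolate one letter in this equation. Call \textit{pattern} any list $\pi=(t_1,\ldots,t_m,I,I',\alpha)$, where $t_i\in T$, $1\leq\alpha\leq K$, and $I,I'$ are $(n+1)$-element subsets of $\{1,\ldots,m\}$ with $\max I<\min I'$. The number $P$ of patterns is finite. The \textit{pivot} of $\pi$ is $j:=\min I'$. Define two vertices
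\begin{align*}
u_\pi(s_{j+1},\ldots,s_m)&:=\varphi_\alpha\big((s_{j+1}\cdots s_i\,t_i)_{i\in I'}\big),\\
v_\pi(s_1,\ldots,s_{j-1})&:=w_{j-1}^{-1}\,\varphi_\alpha\big((w_it_i)_{i\in I}\big),
\end{align*}
where the product $s_{j+1}\cdots s_i$ is empty for $i=j$. By equivariance of $\varphi_\alpha$, equation \eqref{eq:coincidence} reads
\begin{equation}\label{eq:pattern}
u_\pi(s_{j+1},\ldots,s_m)=s_j^{-1}\,v_\pi(s_1,\ldots,s_{j-1}).
\end{equation}
Thus every sequence of length $m$ in $S$ satisfies \eqref{eq:pattern} for at least one pattern $\pi$.

\medskip
\textbf{Step 3.} Suppose that the proposition fails. Then for every finite set $V$ of vertices, there is a subset $A\subset S$ of cardinality $P+1$ such that $s\mapsto s^{-1}v$ is injective on $A$ for each $v\in V$. Indeed, we may assume that $V$ is non-empty and choose the elements of $A$ one at a time. A new element has to avoid the sets $\{h\in H~|~h^{-1}v=s^{-1}v\}$, where $v\in V$ and $s$ is already chosen. These are finitely many left cosets of vertex stabilisers, so they do not cover $S$.

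We construct such sets $A_1,\ldots,A_m$ successively. To obtain $A_j$, take for $V$ the set of all vertices $v_\pi(s_1,\ldots,s_{j-1})$, where $\pi$ has pivot $j$ and $s_i\in A_i$ for $i<j$.

Fix a pattern $\pi$ with pivot $j$. Once $s_i\in A_i$ is given for all $i\neq j$, at most one $s_j\in A_j$ satisfies \eqref{eq:pattern}. So at most $(P+1)^{m-1}$ sequences of $A_1\times\cdots\times A_m$ satisfy \eqref{eq:pattern} for $\pi$. By Step 2 we get $(P+1)^m\leq P(P+1)^{m-1}$, a contradiction.
\end{proof}

\subsection{Finishing the proof of Theorem G}

It remains to pass from several stabilisers to one. For this we adapt the proof of B.~H.~Neumann's lemma on groups covered by finitely many cosets \cite{Neumann}.

By Proposition \ref{prop:cosets}, there are vertices $u_1,\ldots,u_k$ such that $S$ is covered by finitely many left cosets of the groups $H_i:=H_{u_i}$. Choose them with $k$ minimal. We claim that $S\cdot u_k$ is finite.

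By \eqref{eq:cover}, the product set $SSS$ is covered by a finite family $\mathcal C$ of left cosets of $H_1,\ldots,H_k$. If $S\cdot u_k$ is infinite, there is $s\in S$ such that $sH_k$ is disjoint from all the cosets of $H_k$ in $\mathcal C$. Then $s(SS\cap H_k)\subset SSS$ is covered by finitely many left cosets of $H_1,\ldots,H_{k-1}$, and hence so is $SS\cap H_k$. If a left coset of $H_k$ contains some $s'\in S$, then its intersection with $S$ lies in $s'(SS\cap H_k)$. Consequently $S$ itself is covered by finitely many left cosets of $H_1,\ldots,H_{k-1}$. This contradicts the minimality of $k$, or the fact that $S\neq\emptyset$ if $k=1$, and proves the claim.

By \eqref{eq:cover}, $B\cdot u_k$ is now finite for every bounded subset $B\subset H$. The sets $\{h\in H~|~d(o,hu_k)\leq R\}$ are bounded, so the orbit $H\cdot u_k$ is locally finite. Finally, if $H$ has bounded orbits, then they are coarsely proper, and a bounded locally finite orbit is finite. \qed

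\begin{rmk}
The hypotheses on $X$ were used only through Proposition \ref{prop:centre}. That proposition also holds, with $n=1$, in the $1$-skeleton of a CAT(0) cube complex of arbitrary dimension: take for $F(h_0,h_1)$ the interval between $h_0o$ and $h_1o$, which has at most $2^\rho$ vertices, and use medians.
\end{rmk}

\section{Proof of the main theorems}\label{sec:proofs}

\subsection{Coarse stabilisers of stable geodesics}

The next statement plays the part that the finiteness properties of tight geodesics play in \cite{Bowditch}. We derive it from Theorem G by a limiting argument, so we obtain no explicit value for the constant.

\begin{thm}\label{thm:finite}
For all $n,\Phi,D,r$ there is an integer $C_0$ with the following property. Let $G$ act on a complex of dimension at most $n$ with $\Phi$-bounded fillings. Let $\gamma$ be a $D$-stable geodesic from $x$ to $y$, and let $p$ be a vertex of $\gamma$ at distance at least $C_0$ from $x$ and $y$. Then there is a vertex $a$ with
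$$d(a,p)\leq C_0 \quad\mbox{and}\quad |\Stab_r(x,y)\cdot a|\leq C_0.$$
\end{thm}

\begin{proof}
Suppose not. For each $i\geq 1$ we find $G_i,X_i,\gamma_i,x_i,y_i,p_i$ as in the statement, with $d(p_i,x_i),d(p_i,y_i)\geq i$, and such that
\begin{equation}\label{eq:bad}
|\Stab_r(x_i,y_i)\cdot a|>i \quad\mbox{for every vertex $a$ of $X_i$ with } d(a,p_i)\leq i.
\end{equation}
Parametrise $\gamma_i$ by arc length with $\gamma_i(0)=p_i$. Fix a non-principal ultrafilter on $\bbN$, to which the words `almost all' refer.

\medskip
\textbf{Step 1.} We form the ultraproduct $X$ of the pointed complexes $(X_i,p_i)$. A vertex of $X$ is a sequence $(v_i)$ of vertices $v_i\in X_i$ such that $d(v_i,p_i)$ is constant for almost all $i$, two sequences being identified if they agree for almost all $i$. Finitely many vertices span a simplex if their $i$-th terms do for almost all $i$. Then $X$ is connected, of dimension at most $n$, and $d\big((v_i),(v'_i)\big)=d(v_i,v_i')$ for almost all $i$. Set $p:=(p_i)$. The vertices $\gamma(t):=(\gamma_i(t))$, for $t\in\bbZ$, form a geodesic line through $p$.

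The complex $X$ has $\Phi$-bounded fillings. Indeed, a cycle $z$ of positive degree with $|z|\leq m$ defines, for almost all $i$, a cycle $z_i$ of $X_i$ with $|z_i|\leq m$. Write $z_i=\partial b_i$ with $|b_i|\leq\Phi(m)$. The part of $b_i$ carried by a component of its support disjoint from the support of $z_i$ is a cycle, and we discard it. Then $b_i$ lies in the $\Phi(m)$-neighbourhood of the support of $z_i$, hence within bounded distance of $p_i$. There are only finitely many combinatorial possibilities for the pair $(b_i,z_i)$, so one of them occurs for almost all $i$. The chains $b_i$ therefore define a chain $b$ of $X$ with $\partial b=z$ and $|b|\leq\Phi(m)$.

\medskip
\textbf{Step 2.} Let $H$ be the set of sequences $(h_i)\in\prod_iG_i$ for which there is an integer $R$ such that $h_i\in\Stab_R(x_i,y_i)$ for almost all $i$. This is a group. For such a sequence, Lemma \ref{lem:stable} shows that, for almost all $i$, the vertex $h_ip_i$ is within $D$ of some $\gamma_i(t)$ with $|t|\leq R+D$. Hence $H$ acts on $X$, and the orbit $H\cdot p$ lies in the $D$-neighbourhood of the line $\gamma$. The point here is that $D$ does not depend on $R$. This orbit is coarsely proper, so Theorem G provides a vertex $a=(a_i)$ whose $H$-orbit is locally finite.

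\medskip
\textbf{Step 3.} Let $N$ be the number of points of $H\cdot a$ at distance at most $d(a,p)+r+2D$ from $p$. By \eqref{eq:bad}, for almost all $i$ there are $N+1$ elements of $\Stab_r(x_i,y_i)$ sending $a_i$ to distinct vertices. They define $N+1$ elements of $H$ which send $a$ to distinct vertices and which, by Lemma \ref{lem:stable}, move $p$ by at most $r+2D$. This contradicts the definition of $N$.
\end{proof}

\subsection{Proof of Theorem A}

Choose an integer $D=D(\delta)$ such that all geodesics of $X$ are $D$-stable. Let $C_0$ be the constant of Theorem \ref{thm:finite} for $n,\Phi,D$ and the displacement $6D$. Set
$$C:=\max\big(4C_0+2D+1,~(2D+2)C_0^2\big).$$
Let $\gamma$ be a geodesic between vertices $x,y$ with $d(x,y)\geq 10r+C$. Let $p,q$ be the vertices of $\gamma$ at distance $4r$ from $x,y$ respectively, and put $\ell:=d(p,q)=d(x,y)-8r\geq 2r+C$.

\medskip
\textbf{Step 1.} We reduce to the displacement $6D$; compare \cite[Proposition 5.31]{DGO}. For $h\in\Stab_r(x,y)$, Lemma \ref{lem:stable} gives vertices $p_h,q_h$ of $\gamma$ within $D$ of $hp,hq$ and within $r+D$ of $p,q$ respectively. Since $\ell>2(r+D)$, the vertex $p_h$ comes before $q_h$ on $\gamma$. Moreover $|d(p_h,q_h)-\ell|\leq 2D$. So if $p_h=p_{h'}$, then $d(q_h,q_{h'})\leq 4D$, and $h^{-1}h'\in\Stab_{6D}(p,q)$. There are at most $2r+2D+1$ possibilities for $p_h$. Thus $\Stab_r(x,y)$ is covered by at most $2r+2D+1$ left translates of $\Stab_{6D}(p,q)$.

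\medskip
\textbf{Step 2.} Apply Theorem \ref{thm:finite} to the segment $[p,q]$ of $\gamma$, at its two vertices at distance $C_0$ from $p$ and from $q$. We obtain vertices $a,b$ with
$$d(a,b)\geq\ell-4C_0\geq d(x,y)-8r-C,$$
each having at most $C_0$ images under $\Stab_{6D}(p,q)$. The pair $(a,b)$ has at most $C_0^2$ images, so $\Stab_{6D}(p,q)$ is covered by at most $C_0^2$ left cosets of $G_a\cap G_b$. By Step 1, $\Stab_r(x,y)$ is covered by at most $(2r+2D+1)C_0^2\leq C(r+1)$ such cosets.

If the action is weakly acylindrical with constants $L,N$, and $d(x,y)\geq L+10r+C$, then $d(a,b)\geq L$. It follows that $|\Stab_r(x,y)|\leq C(r+1)N$. \qed

\begin{proof}[Proof of Corollary C]
By Theorem A, every subgroup acts acylindrically on a hyperbolic graph. By \cite[Theorem 1.1]{Osin}, a group with such an action has bounded orbits, is virtually cyclic, or acts non-elementarily and so is acylindrically hyperbolic. In the first case it has a finite orbit of vertices by Theorem G.
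\end{proof}

\subsection{Proof of Theorem E}

The condition on stabilisers is necessary, by the WPD condition for $r=0$. Assume that it holds, and fix a vertex $o$ and an integer $r\geq 0$. Since $g$ is Morse, there is an integer $M$ such that every $3$-efficient path from $g^io$ to $g^jo$ is at Hausdorff distance at most $M$ from $\{g^lo~|~i\leq l\leq j\}$. In particular, geodesics between points of $\langle g\rangle o$ are $D$-stable for $D:=2M$. Set $r':=r+2D+2M$, and let $C_0$ be the constant of Theorem \ref{thm:finite} for $D$ and $r'$.

Choose $\ell\geq 1$ with $d(o,g^\ell o)\geq C_0+M$. A geodesic from $g^{-\ell}o$ to $g^\ell o$ contains a vertex within $M$ of $o$, and this vertex is at distance at least $C_0$ from both ends. Hence there is a vertex $a$ such that
$$\Sigma\cdot a \mbox{ is finite, where } \Sigma:=\Stab_{r'}(g^{-\ell}o,g^\ell o).$$
Choose $m$ such that $E:=G_a\cap\cdots\cap G_{g^ma}$ is finite. Then choose $L>\ell+m$ so large that $d(g^jo,g^{\pm L}o)\geq 4r+M$ whenever $|j|\leq\ell+m$.

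Let $h\in\Stab_r(g^{-L}o,g^Lo)$. Each $g^jo$ with $|j|\leq\ell+m$ is within $M$ of a vertex of a geodesic from $g^{-L}o$ to $g^Lo$, and Lemma \ref{lem:stable} applies to that vertex. So $h$ moves $g^jo$ by at most $r'$. Therefore, for $0\leq i\leq m$, we have $g^{-i}hg^i\in\Sigma$, and $hg^ia$ lies in the finite set $g^i\Sigma\cdot a$. It follows that $\Stab_r(g^{-L}o,g^Lo)$ is covered by finitely many left cosets of $E$, so it is finite. Its conjugate $\Stab_r(o,g^{2L}o)$ is finite too. \qed

\section{Fillings in non-positively curved complexes}\label{sec:classes}

We now show that the complexes listed in Corollary B have bounded fillings. Hyperbolicity plays no role here, so Theorem E applies to them as well.

\subsection{Complexes with a conical bicombing}

The \textit{standard metric} on a connected simplicial complex is the length metric in which each simplex is a regular Euclidean simplex with unit edges. A \textit{conical geodesic bicombing} on a metric space $(X,d')$ is a choice of constant speed geodesics $\sigma_{xy}:[0,1]\to X$ from $x$ to $y$ such that
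$$d'\big(\sigma_{xy}(t),\sigma_{x'y'}(t)\big)\leq(1-t)\,d'(x,x')+t\,d'(y,y').$$
CAT(0) spaces, Busemann spaces and injective spaces admit one; see \cite{DescombesLang}.

\begin{prop}\label{prop:bicombing}
Let $X$ be a finite-dimensional connected simplicial complex. If its standard metric is bi-Lipschitz to a metric $d'$ with a conical geodesic bicombing, then $X$ has bounded fillings.
\end{prop}

For loops in CAT(0) complexes with finitely many shapes, a quadratic bound was proved by Webb \cite{Webb}.

\begin{proof}
The barycentric coordinates of $X$ are uniformly Lipschitz for $d'$, and at each point one of them is at least $1/(\dim X+1)$. So there is $\varepsilon>0$ such that every set of $d'$-diameter less than $\varepsilon$ lies in the open star of a vertex.

Let $Y$ be a connected subcomplex with at most $m$ vertices, and let $o$ be one of them. The homotopy $\theta:Y\times[0,1]\to X$, $\theta(y,t):=\sigma_{yo}(t)$, satisfies
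$$d'\big(\theta(y,t),\theta(y',t')\big)\leq d'(y,y')+|t-t'|\,d'(y',o).$$
On each cell of $Y\times[0,1]$, it is thus Lipschitz with a constant depending only on $m$ and $(X,d')$. There are finitely many isomorphism types for $Y$. Hence $Y\times[0,1]$ has a simplicial subdivision $Z$, whose number of simplices is bounded in terms of $m$, such that the $\theta$-image of each vertex star has diameter less than $\varepsilon$. For each vertex $w$ of $Z$, choose a vertex $\psi(w)$ of $X$ whose open star contains the image of the open star of $w$. This defines a simplicial approximation $\psi:Z\to X$ of $\theta$.

On $Y\times\{1\}$, the map $\psi$ is constant. On $Y\times\{0\}$ it is a simplicial approximation of the inclusion, so it sends the subdivision of any chain of $Y$ back to that chain. If $z$ is a cycle of $Y$ of positive degree, the image under $\psi$ of the subdivided chain $z\times[0,1]$ therefore has boundary $z$. We conclude by Lemma \ref{lem:criterion}.
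\end{proof}

\subsection{Weakly systolic complexes and Helly complexes}

A connected flag complex is \textit{weakly systolic} if the following holds for every vertex $o$, every $i\geq 0$ and every simplex $\sigma$ with all its vertices at distance $i+1$ from $o$: the vertices at distance $i$ from $o$ that are adjacent to all the vertices of $\sigma$ span a non-empty simplex $\pi(\sigma)$. Systolic complexes have this property \cite{JS}; see also \cite{ChepoiOsajda}.

\begin{prop}\label{prop:systolic}
Weakly systolic complexes have bounded fillings.
\end{prop}

\begin{proof}
Let $Y$ be a connected subcomplex with at most $m$ vertices, and let $o$ be one of them. Set $W_m:=\emptyset$. For $i=m-1,\ldots,0$, let $W_i$ consist of the vertices of $Y$ at distance $i$ from $o$, together with one vertex of $\pi(\sigma)$ for each simplex $\sigma$ with vertices in $W_{i+1}$. Then $|W_i|\leq m+2^{|W_{i+1}|}$ and $W_0=\{o\}$.

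Let $Z_i$ be the full subcomplex on $W_0\cup\cdots\cup W_i$. For $\sigma$ with vertices in $W_{i+1}$, the simplex $\pi'(\sigma):=\pi(\sigma)\cap Z_i$ is non-empty. We obtain $Z_{i+1}$ from $Z_i$ by attaching the simplices $\sigma*\pi'(\sigma)$, in order of increasing dimension of $\sigma$, along the contractible subcomplexes $\partial\sigma*\pi'(\sigma)$. So $Z_m$ is contractible. It contains $Y$ and has bounded size, and Lemma \ref{lem:criterion} applies.
\end{proof}

A connected graph is \textit{Helly} if every family of pairwise intersecting balls has a common vertex. The proof below uses the standard extension property of these graphs; see \cite{Helly}.

\begin{prop}\label{prop:helly}
The flag complex $X$ of a Helly graph has bounded fillings.
\end{prop}

\begin{proof}
Let $Y$ be a connected subcomplex with vertex set $V$, where $|V|\leq m$. Let $B$ be the flag complex on $\{0,\ldots,m\}^V$ in which two vertices are adjacent when they are at $\ell^\infty$-distance $1$. It is contractible, being the nerve of the cover of a box by the closed unit cubes centred at these points. The map $\iota(v):=(d(v,w))_{w\in V}$ embeds $V$ isometrically in $B^{(0)}$, and extends to a simplicial map $Y\to B$.

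We extend $\iota^{-1}$ to a $1$-Lipschitz map $\psi:B^{(0)}\to X^{(0)}$, one vertex at a time. For a new vertex $b$, the balls of centre $\psi(b')$ and radius $d(b,b')$, where $b'$ has already been treated, intersect pairwise; we choose $\psi(b)$ in all of them. As $X$ is flag, $\psi$ extends to a simplicial map. The inclusion of $Y$ is $\psi\circ\iota$, and Lemma \ref{lem:criterion} applies.
\end{proof}

\subsection{Deducing Corollaries B and F}

\begin{proof}[Proof of Corollary B]
Cases (ii), (iii) and (iv) follow from Theorem A and Propositions \ref{prop:bicombing}, \ref{prop:systolic} and \ref{prop:helly}.

In case (i), the second barycentric subdivision of $X$ is a simplicial complex with finitely many shapes, on which cellular isometries act simplicially, and whose $1$-skeleton is quasi-isometric to $X$ \cite[Chapter I.7]{BH}. Barycentric coordinates identify its simplices with regular ones in a uniformly bi-Lipschitz way, compatibly with faces. Hence the CAT(0) metric is bi-Lipschitz to the standard one, and we are in case (ii).

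In case (v), the hypothesis is that an edge loop bounds a disc diagram whose number of triangles is at most linear in its length. This implies hyperbolicity \cite[Theorem III.H.2.9]{BH}. Every $1$-cycle is a sum of edge-disjoint loops, and there is no non-zero $2$-cycle. So $X$ has bounded fillings.
\end{proof}

\begin{proof}[Proof of Corollary F]
As above, a subdivision of the complex is finite-dimensional and has bounded fillings. Strongly contracting isometries are Morse (see for instance \cite{ACGH}), so $g$ satisfies the WPD condition by Theorem E. A group acting on a geodesic space with a strongly contracting WPD element is virtually cyclic or acylindrically hyperbolic, by \cite[Theorem H]{BBF} and \cite[Theorem 1.2]{Osin}.
\end{proof}

\section{The role of the hypotheses}\label{sec:examples}

This section proves Proposition D. In the first four examples the action is free, hence weakly acylindrical.

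\medskip
\textbf{(1) Without hyperbolicity.} Let $F$ be a free group of infinite rank and $T$ its Cayley tree. The group $F\times\bbZ$ acts freely on the CAT(0) square complex $T\times\bbR$, whose subdivision has bounded fillings by Proposition \ref{prop:bicombing}. The infinitely many generators of $F$ move each point of the line $\{1\}\times\bbR$ by $1$, so the action is not acylindrical.

\medskip
\textbf{(2) Without finite dimension.} Let $Y$ be the complex whose simplices are the finite subsets of $\bbZ^2$ contained in two consecutive rows $\bbZ\times\{b,b+1\}$. It is quasi-isometric to a line, and $\bbZ^2$ acts freely on it. The subgroup $\bbZ\times\{0\}$ moves every vertex by at most $1$, so the action is not acylindrical.

The vertices of a finite connected subcomplex occupy an interval of rows. The full subcomplex that they span is a chain of simplices, in which consecutive simplices share a non-empty face and the others are disjoint. It is contractible, so $Y$ has bounded fillings by Lemma \ref{lem:criterion}.

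\medskip
\textbf{(3) Without the top degree.} Take the $(k+1)$-skeleton of $Y$.

\medskip
\textbf{(4) With fillings in low degrees only.} Let $n:=k+2$. Let $W$ be the complex on $\bbZ$ whose simplices are the sets with at most $n$ elements, and the sets $\sigma$ with $n+1$ elements such that $1+\min\sigma\in\sigma$. It is invariant under translations. In the full subcomplex on an interval $\{a,\ldots,b\}$ with $a<b$, the link of $a$ is a cone with apex $a+1$. By induction on $b-a$ these full subcomplexes are contractible, hence so is $W$.

Place a copy $W_b$ of $W$ on each row $\bbZ\times\{b\}$, and let $X\subset Y$ be the union of the joins $W_b*W_{b+1}$. This complex is $\bbZ^2$-invariant, finite-dimensional and contractible. It has the same $(k+1)$-skeleton as $Y$. So it is hyperbolic, it has bounded fillings in degrees at most $k$, and the action is not acylindrical. In an edge loop, a vertex of maximal height spans a simplex with its two neighbours. Removing such vertices one by one gives a linear isoperimetric inequality.

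\medskip
\textbf{(5) A cocompact action on a contractible complex.} Let
$$A:=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad G:=\bbZ^2\rtimes_A\langle t\rangle,\qquad e:=(1,0)\in\bbZ^2.$$
The group $G$ is the fundamental group of a torus bundle over the circle, with universal cover $\bbR^3$. Triangulate this bundle so that a simple closed curve representing $e$ in a fibre is a subcomplex. Its lifts are disjoint lines. Let $X$ be obtained from $\bbR^3$ by attaching a cone over each of them. Then $X$ is contractible and $3$-dimensional, and $G$ acts cocompactly on it.

The $1$-skeleton of $X$ is equivariantly quasi-isometric to the Cayley graph of $G$ for the generating set $\langle e\rangle\cup\{t\}$. Since $e$ and $Ae=tet^{-1}$ form a basis of $\bbZ^2$, every element of $\bbZ^2$ has length at most $4$ in this graph. So the projection $G\to\langle t\rangle$ is a quasi-isometry, and $X$ is hyperbolic and unbounded. The infinite normal subgroup $\bbZ^2$ moves all vertices by a uniformly bounded amount, so the action is not acylindrical.

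Only the cone points have non-trivial stabilisers. The cone point corresponding to the coset $zt^j\langle e\rangle$, with $z\in\bbZ^2$, has stabiliser $\langle A^je\rangle$. Cone points with the same $j$ are at uniformly bounded distance from one another. For $j\neq j'$ we have $\langle A^je\rangle\cap\langle A^{j'}e\rangle=\{0\}$, because $A^{j-j'}$ has no rational eigenvalue. Hence two points far enough apart have trivial common stabiliser, and the action is weakly acylindrical. \qed

\begin{thebibliography}{99}

\bibitem{ACGH}
G.~Arzhantseva, C.~Cashen, D.~Gruber, and D.~Hume.
\newblock Characterizations of Morse quasi-geodesics via superlinear divergence and sublinear contraction.
\newblock {\em Doc. Math.}, 22, 2017.

\bibitem{BBF}
M.~Bestvina, K.~Bromberg, and K.~Fujiwara.
\newblock Constructing group actions on quasi-trees and applications to mapping class groups.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 122:1--64, 2015.

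\bibitem{BF}
M.~Bestvina and K.~Fujiwara.
\newblock Bounded cohomology of subgroups of mapping class groups.
\newblock {\em Geom. Topol.}, 6:69--89, 2002.

\bibitem{Bowditch}
B.~H. Bowditch.
\newblock Tight geodesics in the curve complex.
\newblock {\em Invent. Math.}, 171(2):281--300, 2008.

\bibitem{BH}
M.~R. Bridson and A.~Haefliger.
\newblock {\em Metric spaces of non-positive curvature}.
\newblock Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem{Helly}
J.~Chalopin, V.~Chepoi, A.~Genevois, H.~Hirai, and D.~Osajda.
\newblock Helly groups.
\newblock arXiv:2002.06895.

\bibitem{ChatterjiMartin}
I.~Chatterji and A.~Martin.
\newblock A note on the acylindrical hyperbolicity of groups acting on CAT(0) cube complexes.
\newblock arXiv:1610.06864.

\bibitem{ChepoiOsajda}
V.~Chepoi and D.~Osajda.
\newblock Dismantlability of weakly systolic complexes and applications.
\newblock {\em Trans. Amer. Math. Soc.}, 367, 2015.

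\bibitem{DGO}
F.~Dahmani, V.~Guirardel, and D.~Osin.
\newblock Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces.
\newblock {\em Mem. Amer. Math. Soc.}, 245(1156), 2017.

\bibitem{DescombesLang}
D.~Descombes and U.~Lang.
\newblock Convex geodesic bicombings and hyperbolicity.
\newblock {\em Geom. Dedicata}, 177:367--384, 2015.

\bibitem{GenevoisCriteria}
A.~Genevois.
\newblock Acylindrical hyperbolicity from actions on CAT(0) cube complexes: a few criteria.
\newblock {\em New York J. Math.}, 25:1214--1239, 2019.

\bibitem{GenevoisConing}
A.~Genevois.
\newblock Coning-off CAT(0) cube complexes.
\newblock {\em Ann. Inst. Fourier}, 71(4):1535--1599, 2021.

\bibitem{GenevoisSurvey}
A.~Genevois.
\newblock Hyperbolicities in CAT(0) cube complexes.
\newblock arXiv:1709.08843.

\bibitem{JS}
T.~Januszkiewicz and J.~\'Swi\k{a}tkowski.
\newblock Simplicial nonpositive curvature.
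\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 104:1--85, 2006.

\bibitem{Martin}
A.~Martin.
\newblock Acylindrical actions on CAT(0) square complexes.
\newblock arXiv:1509.03131, 2015.

\bibitem{MartinPrzytycki}
A.~Martin and P.~Przytycki.
\newblock Acylindrical actions for two-dimensional Artin groups of hyperbolic type.
\newblock arXiv:1906.03154.

\bibitem{Neumann}
B.~H. Neumann.
\newblock Groups covered by permutable subsets.
\newblock {\em J. London Math. Soc.}, 29:236--248, 1954.

\bibitem{Osin}
D.~Osin.
\newblock Acylindrically hyperbolic groups.
\newblock {\em Trans. Amer. Math. Soc.}, 368(2):851--888, 2016.

\bibitem{Sela}
Z.~Sela.
\newblock Acylindrical accessibility for groups.
\newblock {\em Invent. Math.}, 129(3):527--565, 1997.

\bibitem{Webb}
R.~C.~H. Webb.
\newblock Contractible, hyperbolic but non-CAT(0) complexes.
\newblock {\em Geom. Funct. Anal.}, 30, 2020.

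\end{thebibliography}

\end{document}
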